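\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}
\def\S{\Sigma}\def\La{\Lambda}\def\p{\partial}\def\sm{\setminus}\def\sb{\subset}
\def\wt{\widetilde}\def\KK{\mathcal{K}}\def\PP{\mathcal{P}}\def\FF{\mathcal{F}}

\title{Unique factorization of links under Murasugi sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a unique factorization theorem for Murasugi sums of minimal genus Seifert surfaces: the boundaries of certain indecomposable surfaces, together with the two Hopf links, freely generate a direct summand of the Grothendieck group of links. We deduce that every non-split alternating, positive or homogeneous link has a unique factorization, which can be read from any homogeneous diagram. We also answer a question of Cheng, Hedden and Sarkar, and questions of L\'opez Neumann and van der Veen on twisted annuli and quasi-positive surfaces.
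\end{abstract}

\maketitle

\section{Introduction}

A knot is a connected sum of prime knots in exactly one way. Murasugi sum is a far more flexible operation, and it is not clear how much of this uniqueness survives. In this paper we show that it does survive for a large class of summands, which is enough to factor all non-split alternating and positive links.
\medskip

Call a Seifert surface {\em taut} if it has maximal Euler characteristic. Cheng, Hedden and Sarkar \cite{CHS} defined the {\em Grothendieck group of links} $\KK$. It is generated by the oriented links in $S^3$, with a relation $[\p\S]=[\p\S_1]+[\p\S_2]$ whenever $\S$ is a Murasugi sum of taut surfaces $\S_1,\S_2$. For $n\neq 0$, let $A_n$ be the unknotted twisted annulus whose boundary $H_n$ has linking number $n$. By a theorem of Giroux and Goodman \cite{GG}, the fibred links generate the subgroup $\Z^2$ spanned by the Hopf links $H_{\pm1}$.
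\medskip

Beyond fibred links, such groups have been studied with multiplicative polynomial invariants. One is the Poincar\'e polynomial $\PP$ of the extremal knot Floer group \cite{CHS}. Another is the top coefficient of the Links-Gould invariant, which is multiplicative under plumbing \cite{LV} and under Murasugi sum \cite{ALV}. With it, L\'opez Neumann and van der Veen \cite{LV} proved that the $H_n$ are linearly independent in a variant of $\KK$ built only from links with non-zero top coefficient, and they asked whether the same holds in $\KK$. A polynomial may vanish, and it may take the same value on different summands. We avoid both problems by counting the summands themselves.
\medskip

An {\em atom} is either an annulus $A_n$ with $|n|\geq 2$, or a connected taut surface of negative Euler characteristic whose complement contains no other taut surface and no essential product disc or annulus (see Definition \ref{def: atom}). Atoms are considered up to isotopy of oriented surfaces. Our main result is the following.

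\begin{Theorem}
\label{thm: main}
For every atom $F$ there is an invariant $m_F(L)\in\Z_{\geq 0}$ of oriented links with the following properties.
\begin{enumerate}
\item If $\S$ is a Murasugi sum of any two taut surfaces $\S_1,\S_2$, then
$$m_F(\p\S)=m_F(\p\S_1)+m_F(\p\S_2).$$
\item For each $L$, only finitely many $m_F(L)$ are non-zero.
\item $m_F(\p F)=1$, $m_F(\p F')=0$ for every other atom $F'$, and $m_F(H_{\pm1})=0$.
\end{enumerate}
Consequently, the two Hopf links and the boundaries of the atoms form a basis of a free abelian direct summand of $\KK$.
\end{Theorem}

In particular, the $H_n$ with $n\neq0$ are linearly independent in $\KK$, which answers the question of \cite{LV}.

\subsection{Topological applications}

A connected plane bipartite graph $G$ determines a {\em special alternating} surface $F_G$, made of a disc for each vertex and a half-twisted band for each edge. All bands have the same sign; we allow either sign and either orientation. We call $G$ (and $F_G$, $\p F_G$) {\em indecomposable} if $G$ is 2-connected and, for each edge $e$, the only faces containing both ends of $e$ are the two faces adjacent to $e$. For instance, a cycle of length $2n\geq 2$ is indecomposable and gives $A_{\pm n}$.

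Recall that a link diagram is {\em homogeneous} if each block of its Seifert graph has a constant sign \cite{Cromwell}. Alternating and positive diagrams are homogeneous. If a block has an edge $e$ whose ends lie on a third face, we cut it into two graphs, each of which keeps a copy of $e$. Repeating this, and discarding the blocks with a single edge, we obtain a list of indecomposable surfaces. We call them the {\em pieces} of the diagram.

\begin{Theorem}
\label{thm: homogeneous}
Let $L$ be a non-split homogeneous link. The pieces of a homogeneous diagram of $L$, counted with multiplicity, depend only on $L$. Every expression of a taut surface of $L$ as an iterated Murasugi sum of atoms and Hopf bands has exactly these summands. The subgroup of $\KK$ generated by the non-split homogeneous links is a free abelian direct summand, with basis the indecomposable special alternating links.
\end{Theorem}

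The Links-Gould invariant gives an obstruction for a link to bound a surface built from twisted annuli \cite[Corollary 2]{LV}. For homogeneous links and Murasugi sums we get an exact criterion.

\begin{Corollary}
\label{cor: annular}
For a non-split homogeneous link $L$ the following are equivalent:
\begin{enumerate}
\item $L$ bounds a surface obtained from a disc by Murasugi summing and desumming annuli $A_n$;
\item all the pieces of some (equivalently, every) homogeneous diagram of $L$ are annuli.
\end{enumerate}
\end{Corollary}

It is asked in \cite[Section 7]{LV} whether the Giroux-Goodman theorem has an analogue in which a simple set of surfaces generates all quasi-positive surfaces, or at least all strongly quasi-positive links. No set of bounded complexity can do this, even if it is infinite.

\begin{Corollary}
\label{cor: QP}
For every $b$ there is a positive alternating knot whose class is not in the subgroup of $\KK$ generated by the boundaries of all taut surfaces with first Betti number at most $b$. Hence, no set of quasi-positive surfaces with bounded first Betti number generates all quasi-positive surfaces, or all strongly quasi-positive links, under Murasugi summing and desumming.
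\end{Corollary}

Let $B_1:\KK\to\Z$ be the minimal first Betti number of a Seifert surface. Cheng, Hedden and Sarkar asked whether $\PP\oplus B_1$ is an isomorphism. It is not.

\begin{Corollary}
\label{cor: Floer}
The kernel of $\PP\oplus B_1$ has infinite rank.
\end{Corollary}

The closest earlier work is that of Agol and Zhang \cite{AZ}. They define the {\em guts} of a knot, and of a homology class in a manifold with non-degenerate Thurston norm, by cutting along a maximal family of disjoint taut surfaces and discarding the products. They also give knots with the same Floer homology and different guts. The invariant $m_F$ follows their idea: it counts guts components of a given type. We give an independent construction because the relations of $\KK$ involve all links, including those with degenerate norm or disconnected taut surfaces, and because we need to remember how the components lie in $S^3$. Cutting and pasting in the infinite cyclic cover is a technique of Kakimizu \cite{Kakimizu}, and the second Seifert surface of a Murasugi sum that we use appears in Gabai's work \cite{Gabai:fibred}.

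Quach Hongler and Weber \cite{QW} deduced from the flyping theorem that the prime special components of a reduced {\em alternating} diagram are link invariants. They call these components Murasugi atoms; ours are finer. Theorem \ref{thm: homogeneous} also covers non-alternating diagrams, and Murasugi sums that do not come from a diagram.
\medskip

\noindent{\bf Plan of the paper.} Section \ref{sec: atoms} contains the definitions. In Section \ref{sec: copies} we define $m_F$ and show that it can be computed from any family of disjoint taut surfaces. We prove Theorem \ref{thm: main} in Section \ref{sec: main proof}, and Theorem \ref{thm: homogeneous} and the corollaries in Section \ref{sec: applications}. Section \ref{sec: examples} has some examples and Section \ref{sec: comments} says what remains open.

\section{Murasugi sums and atoms}
\label{sec: atoms}

\subsection{Conventions}
Seifert surfaces are oriented and have no closed components, but they may be disconnected. We write $\chi(L)$ for the Euler characteristic of a taut surface of $L$. Taut surfaces are incompressible. We regard Seifert surfaces as properly embedded in the exterior $M$ of $L$.

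Cutting $M$ along disjoint Seifert surfaces gives a sutured manifold $X$. Its boundary consists of a {\em lower} part $\p_-X$, where the positive normal points inwards, an {\em upper} part $\p_+X$, and {\em vertical} annuli. We call $X$ a {\em product} if it is $\p_-X\times I$ with the obvious structure. The result of cutting along a single surface $F$ is denoted by $Y_F$. We view it as a submanifold of $S^3$, namely the complement of a thickening $F\times I$.

A {\em product annulus} in $X$ is an incompressible annulus that joins $\p_-X$ to $\p_+X$. A {\em product disc} is a properly embedded disc that meets the vertical boundary in two essential arcs.

We use the following facts from \cite[Sections 3 and 5]{Waldhausen} without further mention. In a product $F\times I$, product discs and annuli are vertical up to isotopy; a connected incompressible surface whose boundary consists of essential curves in $\p F\times I$ is horizontal or is a boundary-parallel annulus; and an incompressible surface with boundary in $F\times 0$ is parallel into $F\times 0$. In an irreducible link exterior, two connected taut surfaces that are disjoint and isotopic are parallel.

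\subsection{Murasugi sums}
Let a sphere divide $S^3$ into balls $N_1,N_2$. A surface $\S=\S_1\cup\S_2$ is a {\em Murasugi sum} of $\S_1\sb N_1$ and $\S_2\sb N_2$ if each $\S_i$ meets the sphere in the same $2k$-gon $\Pi$, whose sides lie alternately in $\p\S_1$ and in $\p\S_2$. The case $k=2$ is {\em plumbing}. The surface $\S$ is taut if and only if $\S_1$ and $\S_2$ are \cite{Gabai:Murasugi} (see also \cite[Theorem 1.1]{CHS}). In particular $1-\chi(L)$ is a homomorphism $\KK\to\Z$.

\subsection{Atoms}

\begin{definition}
\label{def: atom}
An {\em atom} is either an annulus $A_n$ with $|n|\geq2$, or a connected taut surface $F$ with $\chi(F)<0$ such that:
\begin{enumerate}
\item[(A1)] every taut surface for $\p F$ contained in $Y_F$ is parallel to $\p_-Y_F$ or to $\p_+Y_F$;
\item[(A2)] every product disc in $Y_F$ cuts off a product $D^2\times I$, and every product annulus is parallel to a vertical annulus.
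\end{enumerate}
\end{definition}

The annuli $A_n$ with $|n|\geq 2$ also satisfy (A1) and (A2). Indeed, $Y_{A_n}$ is a solid torus around which $\p_\pm Y_{A_n}$ wind $|n|$ times, so its incompressible annuli are boundary-parallel and no meridian disc is a product disc. For no atom is $Y_F$ a product.

\section{Counting copies of an atom}
\label{sec: copies}

In this section $F$ is an atom and $L$ is a non-split link other than the unknot. Thus $M$ is irreducible and the longitudes are essential in $M$.

\subsection{Copies}

\begin{definition}
A {\em copy} of $F$ in $L$ is a pair $(R,\La)$, where $R$ is a taut surface for $L$ and $\La\sb\operatorname{int}M$ is the image of $Y_F$ under an isotopy of $S^3$, such that $\La\cap R=\p_-\La$ and $\La$ lies on the positive side of $R$.
\end{definition}

For example, shrinking $Y_F$ slightly gives a copy of $F$ in $\p F$. Let $(R,\La)$ be a copy and let $V$ be the union of the vertical annuli of $\La$. Attach to $\La$, along $V$, a thin collar $P=\overline{R\sm\p_-\La}\times I$ on the positive side of $R$. We call
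$$W=\La\cup P$$
the {\em region} of the copy. Its lower boundary is $R$ and its upper boundary is a second taut surface $R'$. Let $W_0$ be the component of $W$ that contains $\La$.

\begin{lemma}
\label{lemma: P meets boundary}
Every component of $P$ meets $\p M$.
\end{lemma}
\begin{proof}
Otherwise some component of $\overline{R\sm\p_-\La}$ has all its boundary on $\La$. It lies in $\overline{S^3\sm\La}\cong F\times I$, so a non-empty set of boundary curves of $F$ has zero sum in $H_1(F)$. Since $F$ is connected, this set is all of $\p F$. Then $R$ has a closed component, a contradiction.
\end{proof}

In particular no component of $R\sm\p_-\La$ is a disc, and so
\begin{equation}
\label{eq: size}
\chi(L)\leq\chi(F)\quad\text{if there is a copy of $F$ in $L$.}
\end{equation}

\begin{lemma}
\label{lemma: region}
The region of a copy has the following properties.
\begin{enumerate}
\item[(a)] The group $\pi_1(\La)$ injects into $\pi_1(M)$. In $\pi_1(W_0)$, it is not conjugate into $\pi_1(\p_-W_0)$ or $\pi_1(\p_+W_0)$.
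\item[(b)] Any disjoint union of product discs and product annuli in $W$ can be isotoped off $\La$.
\item[(c)] If $C\sb W$ is a taut surface for $L$, then $C\cap W_0$ is parallel to $\p_-W_0$ or to $\p_+W_0$.
\item[(d)] Let $Q\sb W$ be an incompressible annulus with $\p Q\sb R$ which is not parallel into $R$. Then $F=A_n$, and $Q$ cuts off from $W$ a solid torus isotopic to $\La$, on which $\p Q$ has the slope of $V$. The same holds for $R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The surface $\p_-\La$ is incompressible both in $R$ and in $\La$, so
$$\pi_1(W_0)=\pi_1(\p_-W_0)*_{\pi_1(\p_-\La)}\pi_1(\La).$$
This group injects into $\pi_1(M)$ because $R$ and $R'$ are incompressible. If $\pi_1(\La)$ were conjugate into the first factor, it would fix an edge of the Bass-Serre tree at its own vertex, so it would equal $\pi_1(\p_-\La)$. Then $Y_F$ would be a product by \cite[Theorem 10.2]{Hempel}. The argument for $\p_+W_0$ is the same.
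\smallskip

(b) Isotope the union $Q$ to meet $V$ minimally. By innermost disc and outermost arc arguments, $Q\cap V$ consists of core circles and vertical arcs of $V$. If there is a circle, some component of $Q\cap P$ is an annulus running from $V$ to $V$, to $R$ or to $R'$. By Lemma \ref{lemma: P meets boundary} it cannot join two different components of $V$, so it is parallel to an annulus in $V$, $V\cup R$ or $V\cup R'$. Pushing an innermost such annulus across $V$ reduces the intersection. If there is an arc, some component of $Q\cap\La$ is a product disc. It cuts off a ball by (A2), and pushing an innermost such disc across $V$ again reduces the intersection. Hence $Q\cap V=\emptyset$. The components of $Q$ in $\La$ are parallel to $V$ by (A2), and we push them into $P$.
\smallskip

(c) Isotope $C$ to meet $V$ minimally, hence in core circles. No component of $C\cap P$ is an annulus parallel into a vertical annulus, by minimality and because $C$ has a single curve on each torus of $\p M$. So all components of $C\cap P$ are horizontal. By Lemma \ref{lemma: P meets boundary}, each component of $P$ contains exactly one of them. It follows that $C\cap\La$ is a Seifert surface for $\p F$ with Euler characteristic $\chi(F)$, and we apply (A1).
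\smallskip

(d) Isotope $Q$ to meet $V$ minimally. An arc of $Q\cap V$ has both ends on $R$, so it cuts off a disc from $V$. An outermost such disc either reduces the intersection or boundary-compresses $Q$ towards $R$. The latter would make $Q$ parallel into $R$, so there are no arcs. Circles are removed as in (b). Since $Q$ cannot lie in the product $P$, it lies in $\La$.

If $F=A_n$, then $Q$ is boundary-parallel in the solid torus $\La$. As it is not parallel into $\p_-\La$, the solid torus between $Q$ and $\p_-\La$ is $\La$ minus a collar, as claimed.

Suppose that $\chi(F)<0$. The frontier in $\La$ of a regular neighborhood of $\p_-\La\cup Q$ has Euler characteristic $\chi(F)$ and no sphere components. Since $F$ is taut, its closed components are tori and the others form a taut surface $C$ for $\p F$. Let $U$ be the part of $\La$ below $C$. It contains $Q$, so it is not a product, and (A1) gives $U\cong Y_F$. Some component $F_0$ of $\p_-\La$ cut along $\p Q$ has $\chi(F_0)<0$. Its copy in the frontier lies on $C$, so $U$ contains a product $F_0\times I$ whose frontier consists of product annuli. By (A2) each of these cuts off a collar of a vertical annulus, and this collar cannot contain $F_0\times I$. Hence $U$ is a product, a contradiction.
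\end{proof}

\subsection{Cutting and pasting}
Let $\wt M$ be the infinite cyclic cover of $M$ given by the linking number with $L$. It has a negative and a positive end, and each torus of $\p M$ lifts to one open annulus. A {\em cut} is a compact surface that divides $\wt M$ into a lower part, containing the negative end, and an upper part, containing the positive end, and that meets each boundary annulus in one core circle. A cut may have closed components, and its two parts need not be connected. Given cuts $C,C'$, let $C\vee C'$ and $C\wedge C'$ be the frontiers of the union and of the intersection of their lower parts. A cut is {\em taut} if it has no sphere components and $\chi(C)=\chi(L)$.

\begin{lemma}
\label{lemma: cuts}
The closed components of a taut cut are tori. If two taut cuts $C,C'$ meet transversely in homotopically non-trivial circles, then $C\vee C'$ and $C\wedge C'$ are taut.
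\end{lemma}
\begin{proof}
The components with boundary of a cut are not discs. They project to a singular surface in $M$ in the homology class of a Seifert surface. The singular and embedded Thurston norms agree \cite[Corollary 6.18]{Gabai:foliations}, so these components have total Euler characteristic at most $\chi(L)$. Hence a cut without spheres has $\chi\leq\chi(L)$, and equality forces its closed components to be tori. The cuts $C\vee C'$ and $C\wedge C'$ have no spheres, since no intersection circle bounds a disc. Their Euler characteristics add up to $2\chi(L)$, so both are taut.
\end{proof}

A {\em layering} is a union $S\sb M$ of $r\geq1$ disjoint taut surfaces. Algebraic intersection with the preimage of $S$ defines an integer height on its complement in $\wt M$, and the generating deck transformation shifts this height by $r$. Thus the preimage of $S$ is a disjoint union of nested cuts
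$$\dots<B_{-1}<B_0<B_1<\cdots$$
Any $r$ consecutive cuts project to disjoint Seifert surfaces with union $S$, so each of them is taut. The part of $\wt M$ between $B_j$ and $B_{j+1}$ is called a {\em layer}. We identify $M$ cut along $S$ with the disjoint union of $r$ consecutive layers.

\subsection{Moving a copy into a layer}
We say that a copy $(R,\La)$ lies in a layer if both $R$ and $\La$ lie in it and miss $S$.

\begin{remark}
\label{remark: attach}
Let $(R,\La)$ be a copy of $A_n$. Suppose that a solid torus isotopic to $\La$ lies in a layer $X$ and meets $\p X$ in one annulus, contained in $\p_-X$ or $\p_+X$, which has the slope of $V$. Then this solid torus gives a copy of $A_n$ in $X$. In the first case the surface of the copy is $\p_-X$. In the second case it is $\p_+X$ with the annulus replaced by the rest of the boundary of the solid torus. In both cases we then push everything slightly into $X$.
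\end{remark}

The following is the key step of the paper.

\begin{proposition}
\label{prop: key}
Let $S$ be a layering and let $(R,\La)$ be a copy of $F$. Then some layer of $S$ contains a copy $(R^*,\La^*)$ of $F$ with $\La^*$ isotopic to $\La$ in $M$.
\end{proposition}

\begin{proof}
Isotope the region $W$ so that it misses $\p S$ and so that $S\cap(R\cup R')$ has as few circles as possible. These circles are then homotopically non-trivial, and no component of $S\cap W$ is an annulus parallel into $R$ or $R'$.

Suppose first that some component of $S\cap W$ is an annulus with both ends on $R$, or both on $R'$. By Lemma \ref{lemma: region}(d), $F=A_n$ and the annulus cuts off a solid torus isotopic to $\La$. The components of $S\cap W$ inside this solid torus are annuli of the same kind. An innermost one cuts off a solid torus to which Remark \ref{remark: attach} applies. So we may assume that there are no such annuli.

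Lift $W$ to the part of $\wt M$ between two cuts, still denoted by $R<R'$, and set
$$C_j=(B_j\vee R)\wedge R'.$$
Thus $C_j$ consists of $B_j\cap W$, the part of $R$ above $B_j$, and the part of $R'$ below $B_j$. By Lemma \ref{lemma: cuts} the $C_j$ are taut cuts. They lie in $W$, increase with $j$, and equal $R$ for $j\ll0$ and $R'$ for $j\gg0$.

We claim that $C_j$ has no closed components. Such a component $T$ would be a torus made of annuli of $B_j$, $R$ and $R'$. None of these surfaces has closed components, so $T$ contains an annulus of $B_j\cap W$. By our assumption this annulus joins $R$ to $R'$, so $T$ contains annuli of both $R$ and $R'$. Push $T$ into the interior of its component of $W$. The boundary of that component is connected and misses $T$, yet it has points immediately below $T$ and points immediately above $T$. This is impossible because $W$ embeds in $S^3$, where $T$ separates. This proves the claim.

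By Lemma \ref{lemma: region}(c), there is a $j$ such that $C_j\cap W_0$ is parallel to $\p_-W_0$ and $C_{j+1}\cap W_0$ is parallel to $\p_+W_0$. Push these two surfaces slightly apart and let $Z$ be the part of $W_0$ between them. It is $W_0$ minus two collars, so we may isotope $W_0$ onto $Z$, carrying $\La$ along. On the other hand
$$Z=Z'\cup(J\times I),$$
where $Z'$ is the part of $W_0$ between $B_j$ and $B_{j+1}$, and $J=C_j\cap C_{j+1}\cap W_0$. These two parts meet along product annuli. By Lemma \ref{lemma: region}(b), an isotopy of $Z$ moves $\La$ into one of the two parts, and by Lemma \ref{lemma: region}(a) it is not $J\times I$. Hence we may assume that $\La\sb Z'$ and $\p_-\La\sb\p_-Z'$. All these isotopies take place in $W$, so they project to isotopies in $M$.

Now reverse the roles of the two families of surfaces and consider the taut cut
$$E=(R\vee B_j)\wedge B_{j+1}.$$
It lies in the layer $X$ between $B_j$ and $B_{j+1}$ and contains $\p_-Z'$. Moreover, $E\cap\La=\p_-\La$ and $\La$ is on the positive side of $E$. If $\p_-\La$ lies on a component of $E$ with boundary, discard the closed components of $E$ and push the rest, together with $\La$, slightly into $X$. This is the required copy.

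Otherwise $\p_-\La$ lies on a torus component $T$ of $E$, so $F$ is an annulus $A_n$. The intersection circles that lie on $T$ divide it into annuli. Not all of them belong to $\p_-Z'$, since $\p_-Z'\sb C_j$ has no closed components. So the core of $\p_-\La$ is parallel in $T$ to these circles. Since $T$ is not a component of $R$, it contains an annulus of $B_j$ or $B_{j+1}$. Shrink $\La$ slightly, and follow $T$ from $\p_-\La$ until it first reaches $\p X$. This gives an embedded annulus in $X$ from $\p\La$ to $\p X$, with the slope of $V$. We add a neighborhood of this annulus to $\La$ and apply Remark \ref{remark: attach}.
\end{proof}

\subsection{The multiplicity of an atom}

\begin{definition}
We let $m_F(L)$ be the number of conjugacy classes of subgroups $\pi_1(\La)\sb\pi_1(M)$, where $(R,\La)$ runs over the copies of $F$ in $L$. We set $m_F=0$ on the unknot, and we extend $m_F$ additively to split unions.
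\end{definition}

For a layer $X$, let $m_F(X)$ be the number of copies of $F$ that lie in $X$, where two copies are identified if their manifolds $\La$ lie in the same component of $X$ and have conjugate groups in that component.

\begin{proposition}
\label{prop: layers}
Let $S$ be a layering with layers $X_1,\dots,X_r$. The group of a copy lying in a layer is not conjugate into the group of a component of $S$, and
$$m_F(L)=m_F(X_1)+\dots+m_F(X_r).$$
\end{proposition}
\begin{proof}
Let $(R,\La)$ lie in a layer, and consider the Bass-Serre tree of the splitting of $\pi_1(M)$ along $S\cup R\cup R'$. The group $\pi_1(\La)$ fixes a vertex corresponding to $W_0$. If it fixed any edge, it would fix an edge at this vertex, contrary to Lemma \ref{lemma: region}(a). This proves the first assertion.

It follows that $\pi_1(\La)$ fixes exactly one vertex of the tree of $S$. Hence two such groups are conjugate in $\pi_1(M)$ only if they come from the same component of $M$ cut along $S$ and are conjugate in its group. By Proposition \ref{prop: key}, every class counted by $m_F(L)$ comes from some layer.
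\end{proof}

\begin{lemma}
\label{lemma: compare}
Let $(R_1,\La_1)$ and $(R_2,\La_2)$ be copies of atoms $F_1$ and $F_2$. Suppose that, for both copies, the same sutured manifold $X$ is obtained from $W_0$ by adding collars to $\p_\pm W_0$. Then $F_1$ and $F_2$ are isotopic, and $\La_1$ and $\La_2$ are isotopic in $X$.
\end{lemma}
\begin{proof}
We may assume that $W_0=X$ for both copies. By Lemma \ref{lemma: region}(b), we can isotope $\La_1$ off the vertical annuli of $\La_2$. Then $\La_1\sb\La_2$, since by Lemma \ref{lemma: region}(a) it cannot lie in a product. By (A2) for $F_2$, each vertical annulus of $\La_1$ cuts off a collar of a vertical annulus of $\La_2$, and for the same reason this collar does not contain $\La_1$. So $\La_2$ is $\La_1$ with collars added, and the oriented surfaces $\p_-\La_1$ and $\p_-\La_2$ are isotopic.
\end{proof}

\section{Proof of the unique factorization theorem}
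\label{sec: main proof}

\begin{lemma}
\label{lemma: finite}
For every link $L$, the sum of $m_F(L)$ over all atoms $F$ is finite.
\end{lemma}
\begin{proof}
We may assume that $L$ is non-split and not the unknot. Taut surfaces are then incompressible and boundary-incompressible. By Haken's finiteness theorem \cite[Theorem III.20]{Jaco}, there is a layering $S$ for which $M$ cut along $S$ has the largest possible number of non-product components.

Let $(R,\La)$ be a copy of any atom in a layer of $S$, and let $X$ be the component containing $\La$. Then $S\cup R\cup R'$ is also a layering, and each non-product component for $S$ contains at least one for the new layering. By maximality, $W_0$ is the only one contained in $X$. Hence $X$ is $W_0$ with collars added. By Lemma \ref{lemma: compare} and Proposition \ref{prop: layers}, each component $X$ contributes at most $1$ to the sum.
\end{proof}

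\begin{lemma}
\label{lemma: additive}
If $\S$ is a Murasugi sum of taut surfaces $\S_1,\S_2$, then $m_F(\p\S)=m_F(\p\S_1)+m_F(\p\S_2)$.
\end{lemma}
\begin{proof}
Write $L=\p\S$ and $L_i=\p\S_i$. Since $\S_i$ is incompressible, the split parts of $L_i$ are separated by spheres that miss $\S_i$, and these can be pushed into $N_i$. The parts of $\S_i$ that do not contain the polygon $\Pi$ then split off from $\S$ as well. So we may assume that $L_1$ and $L_2$ are non-split, and that they are not both unknots.

Suppose that the positive normal of $\Pi$ points into $N_1$. The disc $\Pi'=\overline{\p N_1\sm\Pi}$ divides $Y_\S$ into two parts $Y_1\sb N_1$ and $Y_2\sb N_2$. Adding the other ball to $Y_i$ only adds a collar along $\Pi'$, so $Y_i$ is isotopic in $S^3$ to $Y_{\S_i}$. Let $\S'$ be the union of $\Pi'$, the negative push-off of $\S_1\sm\Pi$ and the positive push-off of $\S_2\sm\Pi$. This is a Seifert surface for $L$ which is disjoint from $\S$, and $\chi(\S')=\chi(\S)$. The two layers of $\S\cup\S'$ are
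$$X_1=Y_1\cup\big(\overline{\S_2\sm\Pi}\times I\big),\qquad X_2=Y_2\cup\big(\overline{\S_1\sm\Pi}\times I\big),$$
where the products are attached along product discs, one for each side of $\Pi$. The layers are irreducible and $\S\cup\S'$ is incompressible, so $L$ is non-split. By Proposition \ref{prop: layers}, it suffices to show that $m_F(X_1)=m_F(Y_{\S_1})$; the argument for $X_2$ is the same. (If $L_1$ is the unknot, $Y_1$ is a ball and the argument shows that $X_1$ contains no copy.)

A copy in $Y_1$ gives a copy in $X_1$: we keep $\La$ and extend the surface by a horizontal sheet of the product. The group $\pi_1(Y_1)$ is a free factor of the group of its component of $X_1$, so non-conjugate copies remain non-conjugate.

Conversely, let $(R,\La)$ be a copy in $X_1$. By incompressibility, we can isotope it so that each of $R$ and $R'$ meets each attaching disc in a single arc. The attaching discs then meet $W$ in product discs, and by Lemma \ref{lemma: region}(b) we can move $\La$ off them. By the first assertion of Proposition \ref{prop: layers}, $\La$ does not lie in the product, so $\La\sb Y_1$. The surface $R\cap Y_1$ is a Seifert surface for $L_1$. It is taut, since otherwise replacing it by a parallel copy of $\p_-Y_1$ would increase $\chi(R)$. So $(R\cap Y_1,\La)$ is a copy in $Y_1$.
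\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Properties (1) and (2) are Lemmas \ref{lemma: additive} and \ref{lemma: finite}. For (3), let $F'$ be an atom and use the layering $S=F'$. For any copy in $Y_{F'}$, the surfaces $R$ and $R'$ are parallel to $\p_\pm Y_{F'}$ by (A1). As $W_0$ is not a product, $Y_{F'}$ is $W_0$ with collars added. Comparing with the obvious copy of $F'$ by Lemma \ref{lemma: compare}, we see that $m_F(\p F')$ is $1$ if $F=F'$ and $0$ otherwise. The complement of a Hopf band is a product, so it contains no copy by Proposition \ref{prop: layers}.

By \cite[Theorem 1.1]{CHS}, the suitably shifted Poincar\'e polynomial $\PP$ of the extremal knot Floer group is multiplicative under Murasugi sums of taut surfaces. So its degree is a homomorphism $\KK\to\Z$. The values of $\deg\PP$ on $H_1$ and $H_{-1}$ differ by $1$, as one sees by comparing a trefoil with the figure-eight knot, while $1-\chi$ equals $1$ on both. By (1), (2) and (3), the homomorphism
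$$\big(1-\chi,\ \deg\PP,\ (m_F)_F\big):\KK\longrightarrow\Z^2\oplus\bigoplus_F\Z$$
sends the classes $[H_1]$, $[H_{-1}]$ and $[\p F]$ to a basis. Hence these classes form a basis of a direct summand of $\KK$.
\end{proof}

\section{Proof of the topological applications}
\label{sec: applications}

We have to show that indecomposable special alternating surfaces, other than Hopf bands, are atoms. This is clear for cycles. So let $G$ be an indecomposable graph that is not a cycle, let $\FF$ be its set of faces, and write $Y=Y_{F_G}$. The surface $F_G$ is connected and taut \cite{Cromwell}, and $\chi(F_G)<0$. The graph $G$ has no multiple edges, because two parallel edges would be adjacent to the same two faces and $G$ would be a $2$-cycle.

\begin{lemma}
\label{lemma: A1}
$F_G$ satisfies (A1).
\end{lemma}
\begin{proof}
As $G$ is 2-connected, the diagram of $\p F_G$ is reduced and the link is prime \cite{Menasco}. The taut surfaces of a prime special alternating link are classified by a theorem of Hirasawa-Sakuma and Banks \cite{HS,Banks}. We need the following case of it (the case $\theta(D)=\emptyset$ in \cite[Section 2]{Banks}): if $G$ has no multiple edges and no edge has both ends on a third face, then $F_G$ is the only taut surface up to isotopy in $M$. So a taut surface in $Y$ is isotopic to $F_G$ and disjoint from it, hence parallel to it.
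\end{proof}

For (A2) we use the torsion $\tau(Y)\in\Z[H_1(Y)]$. This is the order of the module $H_1(Y,\p_-Y;\Z[H_1(Y)])$, and it is defined up to units. Color the vertices of $G$ black and white. For $\FF'\sb\FF$, let $U(\FF')$ be the real span of the formal differences $v-v'$, where $v,v'$ are black vertices on a common face in $\FF'$. The function $\mu(\FF')=\dim U(\FF')$ is submodular, so
$$\Delta=\Big\{f\in\R^{\FF}\ \Big|\ \sum_{r\in\FF'}f(r)\leq\mu(\FF')\text{ for all }\FF'\sb\FF,\ \ \sum_{r\in\FF}f(r)=\mu(\FF)\Big\}$$
is a lattice polytope on which each of these bounds is attained. Its lattice points are the {\em hypertrees} of \cite{Kalman}.

\begin{theorem}[Juh\'asz-K\'alm\'an-Rasmussen \cite{JKR}]
\label{thm: JKR}
The group $H_1(Y)\cong\Z^{|\FF|-1}$ has an affine identification with the lattice $\{f\in\Z^\FF\mid\sum_rf(r)=\mu(\FF)\}$ under which the support of $\tau(Y)$ is the set of lattice points of $\Delta$.
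\end{theorem}

\begin{lemma}
\label{lemma: dimension}
$\dim\Delta=|\FF|-1$.
\end{lemma}
\begin{proof}
Otherwise, the inequality of some proper non-empty subset $\FF'$ is an equality on all of $\Delta$. Let $\FF''$ be the complement of $\FF'$. Since the bound for $\FF''$ is attained, we get $\mu(\FF')+\mu(\FF'')=\mu(\FF)$, that is, $U(\FF')\cap U(\FF'')=0$.

Orient the edges of $G$ from white to black and consider the non-zero $1$-cycle
$$z=\sum_{r\in\FF'}\p r=-\sum_{r\in\FF''}\p r.$$
Choose a white vertex $w$ in its support. For a $1$-chain $c$, put $\xi(c)=\sum_{e\ni w}c(e)v_e$, where $v_e$ is the black end of $e$. For each face $r$, $\xi(\p r)$ is zero or the difference of two black vertices of $r$. Hence $\xi(z)\in U(\FF')\cap U(\FF'')$. But the $v_e$ are distinct because $G$ has no multiple edges, so $\xi(z)\neq0$, a contradiction.
\end{proof}

\begin{lemma}
\label{lemma: A2}
$F_G$ satisfies (A2).
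\end{lemma}
\begin{proof}
Let $D\sb Y$ be a product disc or a product annulus. Suppose that $D$ does not separate, and let $Y'$ be $Y$ cut along $D$. A neighborhood of $D$ is a product, so by Mayer-Vietoris
$$H_1(Y,\p_-Y;\Z[H_1(Y)])\cong H_1(Y',\p_-Y';\Z[H_1(Y)]).$$
The right-hand side is induced from the image of $H_1(Y')$, on which the non-zero class dual to $D$ vanishes. So the support of $\tau(Y)$ lies in a proper affine subspace. This contradicts Theorem \ref{thm: JKR} and Lemma \ref{lemma: dimension}.

Hence $D$ divides $Y$ into two parts $Y',Y''$. The surfaces $\p_+Y'\cup D\cup\p_-Y''$ and $\p_-Y'\cup D\cup\p_+Y''$ are connected Seifert surfaces whose Euler characteristics add up to $2\chi(F_G)$, so both are taut. By (A1), one of the two parts is a product, say $Y'=F'\times I$. If $F'$ contained a non-separating circle, or a non-separating arc with its ends on $\p F_G$, then $Y$ would contain a non-separating product annulus or disc. So $F'$ is a disc if $D$ is a disc, and a collar of a component of $\p F_G$ if $D$ is an annulus.
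\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: homogeneous}]
Seifert's algorithm applied to a homogeneous diagram gives an iterated Murasugi sum of the special alternating surfaces of its blocks \cite{Cromwell}. The blocks with a single edge contribute discs.

Suppose that a block $G$ has an edge $e$ whose ends lie on a third face. A circle running along $e$ and across this face divides $G$ into two smaller 2-connected graphs $G_1,G_2$ with $G_1\cap G_2=e$. Take a sphere that meets the projection plane in this circle. It contains an arc of $F_G$ that crosses two vertex discs and runs along the band of $e$. Turn the sphere about this arc, following the half-twist of the band, until it contains a neighborhood of the arc in $F_G$. This exhibits $F_G$ as a plumbing of $F_{G_1}$ and $F_{G_2}$.

It follows that $[L]$ is the sum of the classes of the boundaries of the pieces. By Lemmas \ref{lemma: A1} and \ref{lemma: A2}, each piece is an atom or a Hopf band. By Theorem \ref{thm: main}, $[L]$ has only one expression as a combination of boundaries of atoms and Hopf bands, which gives the first two assertions. The indecomposable special alternating links are themselves homogeneous and form part of the basis in Theorem \ref{thm: main}, which gives the third.
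\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: annular}]
If (1) holds, all the surfaces in the construction are taut, so $[L]$ is a combination of the $[H_n]$. By Theorem \ref{thm: main}, all pieces are annuli. The converse follows from the decomposition in the previous proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: QP}]
Take an odd $k\geq 3$ with $k-1>b$, and let $G$ consist of two vertices joined by $k$ paths of length three. Every edge has an end of valence two, so $G$ is indecomposable. With the appropriate sign, $F=F_G$ is an atom whose boundary is the positive alternating pretzel knot $(3,\dots,3)$, and $1-\chi(F)=k-1$. If $\S$ is taut and $b_1(\S)\leq b$, each split part $L$ of $\p\S$ has $1-\chi(L)\leq b$, so $m_F(\p\S)=0$ by (\ref{eq: size}). Since $m_F(\p F)=1$, the first assertion follows. The second follows because quasi-positive surfaces are taut \cite{Rudolph:slice} and positive links are strongly quasi-positive \cite{Rudolph:positive}.
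\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: Floer}]
For $n>0$, a plumbing of $A_n$ and $A_1$ bounds a positive alternating knot of genus one whose Alexander polynomial has leading coefficient $n$. By \cite{OS}, its extremal Floer group has rank $n$ and lies in a single degree, independent of $n$. Hence $\PP(H_n)=n\PP(H_1)$, and the elements
$$[H_{2n}]+[H_1]-[H_2]-[H_n],\qquad n\geq2,$$
lie in the kernel of $\PP\oplus B_1$. They are linearly independent by Theorem \ref{thm: main}.
\end{proof}

\section{Examples}
\label{sec: examples}

Let $\Theta(a_1,\dots,a_k)$ be the positive special alternating link whose graph consists of two vertices joined by paths of lengths $a_1,\dots,a_k$, all of the same parity. It is indecomposable if all $a_i\geq2$. Up to mirror images, the knot $7_4$ is $\Theta(3,1,3)$, and cutting along its middle edge gives $[7_4]=2[H_2]$. The knot $9_{35}=\Theta(3,3,3)$ bounds an atom. The Seifert graph of $8_{15}$ is that of $\Theta(2,2,2)$ with two edges doubled, so
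$$[8_{15}]=2[H_1]+[\Theta(2,2,2)].$$
This agrees with the computations of \cite{LV}, where the Links-Gould invariant shows that $8_{15}$ and $9_{35}$ do not bound plumbings of annuli.
\medskip

For odd $k\geq11$, the knots $\Theta(3,5,7,9,k)$ and $\Theta(3,7,5,9,k)$ are distinct by the classification of Montesinos knots \cite[Chapter 12]{BZ}. They bound atoms, so their classes are linearly independent. On the other hand, they are alternating mutants, so they have the same knot Floer homology \cite{OS} and the same Links-Gould invariant \cite{dWKL}. Thus the multiplicities $m_F$ cannot be recovered from these two invariants together.

\section{Additional comments}
\label{sec: comments}

Theorem \ref{thm: main} falls short of determining the isomorphism type of $\KK$, which is the main problem posed in \cite{CHS}. We have not described the complementary summand. The complement in $S^3$ of a copy of an atom is a product, and this is used in Lemma \ref{lemma: P meets boundary}. A general guts component need not have this property, and different components can be linked with each other.
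\medskip

Our proofs make no use of quantum invariants. In particular, they do not address whether the invariants of Links-Gould type detect the genus of every knot \cite{GL}.

\end{document}
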